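\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\GP}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
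\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Covariance estimation from one realization]
{Multilevel covariance estimation for Gaussian random fields:
One realization, measurable coefficients and an algebraic rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Gaussian random fields (GRFs) of Whittle--Mat\'ern type with
smoothness $\nu\in(0,1)$ on a cube of arbitrary dimension. The diffusion
coefficient of the coloring operator is unknown. It is only assumed to be
measurable, bounded and uniformly positive.
We prove that the covariance function can be estimated from a \emph{single
realization}, observed with noise at scattered sites. The error in the supremum
norm is bounded by a positive power of the fill distance, \emph{uniformly over
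all such coefficients}. Thus neither replicates nor local stationarity,
continuity of the coefficient or separation of scales are needed.
In the proof, the levels of resolution take the place of replicates: estimates
of accuracy $\eps$ in small windows are combined into a global estimate of
accuracy $\eps^{1+\theta}$, at the expense of $O(\log(1/\eps))$ further levels.
As applications we obtain error bounds for the simulation of new realizations
and for kriging. No rate faster than algebraic is possible, and an example with
$\nu=3/2$ shows that some restriction on the smoothness is necessary.
\end{abstract}

\keywords{Mat\'ern covariance, nonstationary random fields, fixed-domain
asymptotics, rough coefficients, homogenization, kriging.}

\maketitle

\section{Introduction}

\subsection{Background and problem formulation}

Simulation and kriging of a Gaussian random field (GRF) require its covariance,
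which in practice has to be learned from data. The approach of \cite{LRL}
provides a flexible class of nonstationary models on a domain in $\bbR^d$,
\begin{equation}\label{eq:spde}
(\kappa^2-\nabla\cdot A\nabla)^{s/2}\GP=\cW,\qquad s=\nu+d/2 .
\end{equation}
Here $\cW$ is white noise, $\nu>0$ is the smoothness parameter, and the matrix
field $A$ describes local range and anisotropy. The model is well defined for
every bounded, measurable and uniformly positive $A$, see \cite{CK}, and so it
covers layered and composite media.

Harbrecht, Herrmann, Kirchner and Schwab \cite{HHKS} showed that covariances
generated by smooth pseudodifferential operators are numerically sparse in
wavelet coordinates. On this they based a multilevel covariance estimator. It
uses at least of order $\eps^{-2}$ independent realizations to reach accuracy
$\eps$. Chen and Sanz-Alonso \cite{CS1} admit rough elliptic precision operators
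of integer order. Their error bounds, too, tend to zero only as the number of
realizations grows. Results on operator learning \cite{BHT,CS2,SO} use several
solutions together with their right-hand sides.

In geostatistics there is usually one realization, and $\cW$ is not observed.
Replicates are then replaced by an assumption of local stationarity. In this way
a smooth deformation of an isotropic field \cite{AC,AS}, or the smooth principal
symbol of a covariance operator \cite{LPS}, can be recovered from one
realization. If the coefficient oscillates, however, a local estimator sees a
different effective medium at each scale. For multiscale diffusions this
difficulty is resolved by sampling between two separated scales \cite{PS}. A
measurable coefficient need not have such a gap, and it may contribute a new
unknown for every observation.

We ask whether the covariance can nevertheless be estimated from one
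realization, uniformly over all measurable coefficients, and how fast.

\subsection{Contributions}

Let $0<\nu<1$; for constant coefficients this range contains the exponential
covariance. Suppose that $\nu$ and $\kappa$ are known and that one realization
of \eqref{eq:spde} on the unit cube is observed with noise at sites with fill
distance $h_X$. Our main result, Theorem~\ref{thm:main}, provides an estimator
$\widehat k$ of the covariance function $k_A$ with
\begin{equation}\label{eq:intro}
\sup_{\Lambda^{-1}\le A\le\Lambda}
\bbE\,\|\widehat k-k_A\|_{L^\infty}\le C h_X^{\gamma},
\qquad \gamma=\gamma(d,\nu,\Lambda)>0 .
\end{equation}
The supremum is over \emph{all measurable} symmetric matrix fields with these
bounds. The solution operator of $-\nabla\cdot A\nabla$ is recovered at an
algebraic rate as well, even if $\kappa$ is unknown. To our knowledge, not even
uniform consistency was known in this class. The coefficient itself cannot be
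estimated uniformly, because a rapidly oscillating coefficient and its
homogenized limit produce almost the same data.

The proof has three parts.
\begin{enumerate}
\item[1.] A compactness argument gives uniform consistency without a rate.
\item[2.] Suppose that the medium is known to accuracy $\eps$ in most small
windows. The global error is then, up to a term of higher order, a linear
functional of the covariance at the scale of the windows. This functional is a
spatial average, so one realization suffices to estimate it. The accuracy
improves to $\eps^{1+\theta}$.
\item[3.] The local estimates and the correction use the same realization. We
randomize the local estimates so that they depend only weakly on it, and we show
that the corrected estimate can be randomized in the same way. The step can
therefore be iterated.
\end{enumerate}
Several ideas are borrowed. Starting an iteration over scales by compactness
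goes back, in homogenization, to \cite{AL}. Part~2 is a one-step correction in
the sense of semiparametric statistics \cite{BKRW}. Part~3 uses the exponential
mechanism \cite{MT}, the link between robustness and privacy \cite{HKMN}, and
the change of measure used for adaptive data analysis in \cite{Dwork}.

The result concerns the information contained in the data. We do not determine
the optimal $\gamma$, and we make no claim about computational cost.

\subsection{Outline}

Section~\ref{sec:fields} introduces the fields and compares them with local
copies. Section~\ref{sec:sep} contains the three parts of the argument.
Section~\ref{sec:appl} applies them to estimation, simulation and prediction,
and discusses the limits of the result. Section~\ref{sec:concl} concludes.
Appendix~\ref{app} contains the counterexample for $\nu=3/2$.

\subsection{Notation}

Let $D=(0,1)^d$. The inner product of $L^2(D)$ is
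$\langle\cdot,\cdot\rangle$. Its norm and the operator norm are both written
$\|\cdot\|$, the norm of $L^2(U)$ is $\|\cdot\|_U$, and $\|\cdot\|_\HS$ is the
Hilbert--Schmidt norm. For $0<t<1$ we set
\[
[v]_t^2=\int_D\int_D\frac{|v(x)-v(y)|^2}{|x-y|^{d+2t}}\,\rd x\,\rd y .
\]
The space $V_J$ consists of the functions that are constant on the dyadic cubes
of side $2^{-J}$, and $P_J$ is the orthogonal projector onto it. Negative powers
of a nonnegative operator are defined to vanish on its kernel. Unless stated
otherwise, constants, including those implied in $\lesssim$ and $\simeq$, depend
only on $d,\nu,\Lambda$.

\section{Gaussian random fields with measurable coefficients}\label{sec:fields}

\begin{assumption}\label{ass}
Let $d\ge1$, $\Lambda>1$, $\nu\in(0,1)$ and $s=\nu+d/2$.
\begin{enumerate}
\item[(I)] The coefficient $A$ belongs to the set $\fA$ of measurable fields of
symmetric $d\times d$ matrices on $D$ with eigenvalues in
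$[\Lambda^{-1},\Lambda]$.
\item[(II)] The function $\kappa$ is measurable and
$\Lambda^{-1}\le\kappa^2\le\Lambda$.
\end{enumerate}
\end{assumption}

Let $\cL_A$ be the Neumann operator associated with the form
$\int_DA\nabla v\cdot\nabla w$ on $H^1(D)$, and let $\cG_A=\cL_A^{-1}$. The
observed field and its intrinsic counterpart are
\[
\GP=(\kappa^2+\cL_A)^{-s/2}\cW,\qquad Z_A=\cL_A^{-s/2}\cW .
\]
The covariance operator of $\GP$ is $\cC_A=(\kappa^2+\cL_A)^{-s}$, with kernel
$k_A$. Throughout we fix
\begin{equation}\label{eq:t}
t\in(\nu,1)\quad\text{with}\quad t-\nu<(1-t)/4 .
\end{equation}

We collect the classical facts that we need. Part (i) follows from the min-max
principle and interpolation. Parts (ii) and (iii) are the De Giorgi--Nash and
Meyers estimates \cite{Aronson,Meyers}, applied after reflection across
$\partial D$. Part (iv) is finite speed of propagation \cite{Sikora} together
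with uniqueness for the wave equation. Part (v) is $G$-compactness
\cite[Chap.~22]{DalMaso} together with Rellich's theorem.

\begin{proposition}\label{prop:facts}
The following hold uniformly in $A\in\fA$.
\begin{enumerate}
\item[(i)] The operators $\cL_A$ and $\kappa^2+\cL_A$ have
$O(\lambda^{d/2})$ eigenvalues in $(0,\lambda]$, and
$[v]_t\simeq\|\cL_A^{t/2}v\|$.
\item[(ii)] At times $\tau\le1$ their heat kernels are bounded by
$C\tau^{-d/2}$ and are H\"older continuous with some exponent $\alpha_0>0$ and
constant $C\tau^{-(d+\alpha_0)/2}$.
\item[(iii)] There is $q>2$ with $\|\nabla\cG_Af\|_{L^q}\lesssim\|f\|$.
\item[(iv)] The function $\cos(u\sqrt{\cL_A})v$ is supported within distance
$\sqrt\Lambda|u|$ of $\supp v$. If a cube $Q\subset D$ contains a neighborhood in
$D$ of this region, then $\cL_A$ may be replaced by the Neumann operator on $Q$.
\item[(v)] The set $\{\cG_A:A\in\fA\}$ is compact in the operator norm.
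\end{enumerate}
\end{proposition}

Since $0<\nu<1$, part (i) implies for the eigenvalues $\lambda_i$ of $\cL_A$
that
\begin{equation}\label{eq:weyl}
\sum_{0<\lambda_i\le\lambda}\lambda_i^{1-s}\lesssim\lambda^{1-\nu},\qquad
\sum_{\lambda_i>\lambda}\lambda_i^{-s}\lesssim\lambda^{-\nu}.
\end{equation}
The identity
$\langle f,(\cG_A-\cG_B)f\rangle=\int(B-A)\nabla\cG_Af\cdot\nabla\cG_Bf$ with
(iii), and Poincar\'e's inequality, give
\begin{equation}\label{eq:Gstab}
\|\cG_A-\cG_B\|\lesssim\|A-B\|_{L^{q/(q-2)}},\qquad
\|\cG_A-P_j\cG_AP_j\|\lesssim2^{-j}.
\end{equation}
On functions of mean zero we have $(1+r^2\cL_A)^{-1}=1-r^2(r^2+\cG_A)^{-1}$.
Hence
\begin{equation}\label{eq:Rstab}
\|(1+r^2\cL_A)^{-1}-(1+r^2\cL_B)^{-1}\|\le r^{-2}\|\cG_A-\cG_B\|,\qquad r>0 .
\end{equation}

\subsection{Windows}

For $h=2^{-k}\le1/4$ put $p=h^{-d}$. A \emph{window} is a cube
$Q=z+hD\subset D$ with $z\in\frac h4\mathbb Z^d$. The set $\cQ_h$ of windows has
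at most $4^dp$ elements. We rescale coefficients and functions from $Q$ to $D$
by
\[
A_Q(y)=A(z+hy),\qquad v_Q(y)=h^{-\nu}v(z+hy).
\]
Scaling and bounded overlap show that
\begin{equation}\label{eq:zoom}
\sum_{Q\in\cQ_h}[v_Q]_t^2\lesssim p\,h^{2(t-\nu)}[v]_t^2 .
\end{equation}
In a window, the field is a copy of the local model plus a function that is
smoother than the field.

\begin{lemma}\label{lem:local}
We have $\bbE[\GP-Z_A]_t^2\lesssim1$. Moreover, there are fields $Z^Q$ with the
law of $Z_{A_Q}$ such that
$\sum_{Q\in\cQ_h}\bbE[(Z_A)_Q-Z^Q]_t^2\lesssim p$.
\end{lemma}

\begin{proof}
Let $0\le\cL'\le\cL$ in the sense of forms, where both operators have compact
resolvent and $O(\lambda^{d/2})$ eigenvalues in $(0,\lambda]$. Suppose that
$X_\tau=e^{-\tau\cL}-e^{-\tau\cL'}$ satisfies
\begin{equation}\label{eq:heat}
\|X_\tau\|_\HS^2\lesssim\tau^{-d/2}(\sqrt\tau/h)^{1/2},\qquad\tau\le h^2 .
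\end{equation}
By Heinz's inequality and the eigenvalue bound,
$\|(\cL')^{a/2}X_\tau\|_\HS\lesssim\tau^{-a/2-d/4}$ for $a\in\{t,1\}$ and all
$\tau>0$. Interpolating the case $a=1$ with \eqref{eq:heat}, we get
\[
\|(\cL')^{t/2}X_\tau\|_\HS\lesssim
\tau^{-t/2-d/4}\min\{1,\sqrt\tau/h\}^{(1-t)/4}.
\]
We integrate against $\tau^{s/2-1}\rd\tau$. The integral converges by
\eqref{eq:t}, and $(\cL')^{t/2}$ annihilates the kernels of both operators.
Therefore
\begin{equation}\label{eq:compare}
\bigl\|(\cL')^{t/2}\bigl(\cL^{-s/2}-(\cL')^{-s/2}\bigr)\bigr\|_\HS
\lesssim h^{\nu-t}.
\end{equation}

In both applications below the trace norm of $X_\tau$ is $O(\tau^{-d/2})$ for
$\tau\le h^2$. We use that the squared Hilbert--Schmidt norm is at most the
product of the operator and trace norms.

For the first claim take $\cL=\kappa^2+\cL_A$, $\cL'=\cL_A$ and $h=1$. Then
$\|X_\tau\|\le\Lambda\tau$, which gives \eqref{eq:heat}.

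For the second claim split $\cQ_h$ into $4^d$ families of disjoint windows.
Complete one family to a partition of $D$ by cubes of side $h/4$. Let
$\cL=\cL_A$, and let $\cL'$ be the direct sum of the Neumann operators on the
pieces. Let $U$ be the set of points within distance $(h\sqrt\tau)^{1/2}$ of an
interface. Proposition~\ref{prop:facts}(ii) gives
\[
\|X_\tau1_U\|_\HS^2\lesssim\tau^{-d/2}|U|\lesssim
\tau^{-d/2}(\sqrt\tau/h)^{1/2}.
\]
Part (iv) and the formula
$e^{-\tau\cL}=(\pi\tau)^{-1/2}\int_0^\infty e^{-u^2/4\tau}\cos(u\sqrt\cL)\,\rd u$
give $\|X_\tau1_{D\setminus U}\|\lesssim e^{-ch/\sqrt\tau}$. Thus
\eqref{eq:heat} holds. Set $Z^Q=((\cL')^{-s/2}\cW)_Q$. By scaling this field has
the law of $Z_{A_Q}$, and the sum over the family is at most $Cph^{2(t-\nu)}$
times the square of the norm in \eqref{eq:compare}.
\end{proof}

\subsection{Frequency splitting}

Given $h$ and $\zeta\in(0,1]$, write $Z_A=Z_A^\flat+Z_A^\sharp$, where
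$Z_A^\flat$ is the component in the eigenspaces of $\cL_A$ with
$h^2\lambda_i<\zeta$. We measure oscillations at scale $h$ by the seminorm
\[
\tn{v}=h^{-\nu}\inf_{v=v_0+v_1}\bigl(\|v_0\|+h\|\nabla v_1\|\bigr).
\]
Splitting the spectrum at $h^{-2}$ and using \eqref{eq:weyl}, we obtain
\begin{equation}\label{eq:split}
\tn{v}\lesssim h^{t-\nu}[v]_t,\qquad
\bbE\tn{Z_A^\sharp}^2\lesssim1,\qquad
\bbE\tn{Z_A^\flat}^2\lesssim\zeta^{1-\nu}.
\end{equation}
Splitting it at $4^J$ and using Poincar\'e's inequality, we obtain
\begin{equation}\label{eq:proj}
\|v-P_Jv\|\lesssim2^{-Jt}[v]_t,\qquad
\bbE\|Z_A-P_JZ_A\|^2\lesssim2^{-2J\nu}.
\end{equation}

\section{Multilevel separation of the laws}\label{sec:sep}

\subsection{The separation property}

For $x\in L^2(D)$ define the seminorm
\[
|x|_J=\inf\{[v]_t:P_Jv=P_Jx\},
\]
and let $\dist_J$ be the associated distance. The seminorm depends only on
$P_Jx$ and is nondecreasing in $J$. Taking for $v$ one bump function per dyadic
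cube shows that $|x|_J\lesssim2^J\|x\|$. If $h=2^{-k}$, $J\ge2$ and
$J'\ge J+k$, then $P_{J'}x$ determines every $P_Jx_Q$, and \eqref{eq:zoom} gives
\begin{equation}\label{eq:zoomJ}
\sum_{Q\in\cQ_h}|x_Q|_J^2\lesssim p\,h^{2(t-\nu)}|x|_{J'}^2 .
\end{equation}

\begin{definition}
Property $\Sep(\eps,R,J)$ holds if there are closed sets $S_A\subset V_J$,
$A\in\fA$, such that $\bbP(P_JZ_A\in S_A)\ge1/2$ and
\[
\dist_J(S_A,S_{A'})\le R\quad\Longrightarrow\quad\|\cG_A-\cG_{A'}\|\le\eps .
\]
\end{definition}

The property persists if $J$ is increased, as one sees by taking preimages. The
aim of this section is the following result.

\begin{theorem}\label{thm:sep}
There is a constant $C$ such that $\Sep(\eps,1/\eps,J)$ holds for all
sufficiently small $\eps>0$ and all $J\ge C\log(1/\eps)$.
\end{theorem}

Since $t<s$, we have $[\cL_A^{-s/2}w]_t\lesssim\|w\|$. By Gaussian concentration
\cite[Chap.~5]{Vershynin}, every function of $Z_A$ that is $1$-Lipschitz for
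$|\cdot|_J$ is therefore sub-Gaussian about its mean, with a uniform constant.
In particular,
\begin{equation}\label{eq:dist}
\bbE\dist_J(Z_A,S_A)\lesssim1 .
\end{equation}
Separation leads to estimators through the next lemma.

\begin{lemma}\label{lem:score}
Suppose that $\Sep(\eps,R,J)$ holds with $\eps$ sufficiently small. There are a
finite set $\cN\subset\fA$ with $\log(2\#\cN)\le\eps^{-3d}$ and functions
$\Delta_B$, $B\in\cN$, which are $1$-Lipschitz for $|\cdot|_J$, such that
$\dist_J(x,S_A)\le R/4$ implies
\[
\min_{B\in\cN}\Delta_B(x)\le R/4,\qquad
\Delta_B(x)\ge3R/4\ \text{ whenever }\ \|\cG_B-\cG_A\|>2\eps .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Gstab}, the operators $\cG_A$ lie within $\eps/4$ of a bounded set
in a space of dimension $O(\eps^{-2d})$. They therefore have an $\eps$-net
$\{\cG_B:B\in\cN\}$ of the stated size. Let $\Delta_B(x)$ be the distance from
$x$ to the union of all $S_{A'}$ with $\|\cG_{A'}-\cG_B\|\le\eps$. For some $B$
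this union contains $S_A$. If $\|\cG_B-\cG_A\|>2\eps$, its distance from $S_A$
is at least $R$.
\end{proof}

\subsection{Separation without a rate}

\begin{proposition}\label{prop:base}
For all $\eps,R>0$ there is a level $J$ for which $\Sep(\eps,R,J)$ holds.
\end{proposition}

\begin{proof}
\emph{Step 1: Quadratic variations for a fixed coefficient.}
Let $\phi\in V_j$ have mean zero, and extend it by zero to $\bbR^d$. For a
constant matrix $B\in\fA$ put
\[
\begin{split}
\Psi_\phi(B)&=(2\pi)^{-d}\int|\widehat\phi(\xi)|^2(\xi\cdot B\xi)^{-s}\rd\xi\\
&=-\frac{c_{d,\nu}}{\sqrt{\det B}}\iint\phi(y)\phi(y')
\,|B^{-1/2}(y-y')|^{2\nu}\rd y\,\rd y' ,
\end{split}
\]
where $c_{d,\nu}>0$. Fix $A\in\fA$ and a dyadic cube $U$. Let
$\operatorname{av}_U$ denote the average over the dyadic cubes $Q\subset U$ of
side $h$. We claim that
\begin{equation}\label{eq:qv}
\operatorname{av}_U\langle(Z_A)_Q,\phi\rangle^2\to
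\frac1{|U|}\int_U\Psi_\phi(A(x))\,\rd x
\quad\text{in probability as }h\to0 .
\end{equation}
By Poincar\'e's inequality and \eqref{eq:split}, the same average formed with
$Z_A^\flat$ has expectation at most $C_{U,\phi}\zeta^{1-\nu}$. The Gaussian
vector $(\langle(Z_A^\sharp)_Q,\phi\rangle)_Q$ has a covariance matrix of norm
at most $\zeta^{-s}\|\phi\|^2$. For fixed $\zeta$, the variance of the average
of its squared entries therefore tends to zero.

It remains to find the limit of the means. Let $x$ be a Lebesgue point of $A$,
put $B=A(x)$, and let $Q=z+hD$ be the dyadic cube containing $x$. Let $\cL_h$ be
the Neumann operator with coefficient $A_h=A(z+h\,\cdot)$ on $(D-z)/h$. Then
$A_h\to B$ in $L^2_{\rm loc}(\bbR^d)$. For $v\in C_0^\infty(\bbR^d)$ and small
$h$ the energy estimate gives
\[
\|(1+\cL_h)^{-1}(v-\nabla\cdot B\nabla v)-v\|_{L^2}
\lesssim\|(A_h-B)\nabla v\|_{L^2}\to0 .
\]
By density the resolvents converge strongly. The spectral measures of $\phi$
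thus converge weakly to an absolutely continuous limit. Hence
\[
\bbE\langle(Z_A^\sharp)_Q,\phi\rangle^2
=\langle\phi,\cL_h^{-s}1_{[\zeta,\infty)}(\cL_h)\phi\rangle
\]
converges to the part of the integral $\Psi_\phi(B)$ on which
$\xi\cdot B\xi\ge\zeta$. Dominated convergence in $x$, followed by $\zeta\to0$,
proves \eqref{eq:qv}.

\emph{Step 2: Pointwise consistent estimators.}
The continuous functions $\Psi_\phi$ separate the constant matrices. Indeed,
letting $\phi$ approach differences of point masses recovers
$(\det B)^{-1/(2\nu)}B^{-1}$, and hence $B$. Let $\delta>0$. By the
Stone--Weierstrass theorem there are $\phi_1,\dots,\phi_m$ in some $V_j$ and a
Lipschitz map $\Gamma$ from $\bbR^m$ to the convex set of constant matrices in
$\fA$ such that
\[
\bigl|\Gamma\bigl(\Psi_{\phi_1}(B)^{1/2},\dots,\Psi_{\phi_m}(B)^{1/2}\bigr)-B
\bigr|\le\delta\quad\text{for all constant }B\in\fA .
\]
Let $k\ge i$, $h=2^{-k}$ and $x\in V_{j+k}$. On each dyadic cube $U$ of side
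$2^{-i}$ define $\widehat A$ by applying $\Gamma$ to the numbers
$(\operatorname{av}_U\langle x_Q,\phi_l\rangle^2)^{1/2}$, $1\le l\le m$. Put
$T_{ik}(x)=\cG_{\widehat A}$.

By \eqref{eq:zoom} and \eqref{eq:Gstab}, the map $T_{ik}$ is Lipschitz for
$|\cdot|_{j+k}$, with a constant that tends to zero as $k\to\infty$ for fixed
$i$. We retain only the pairs $(i,k)$ for which this constant is at most
$\eps/(5R)$. The risk
\[
e_{ik}(\cG_A)=\bbE\|T_{ik}(P_{j+k}Z_A)-\cG_A\|
\]
is a continuous function of $\cG_A$, because $P_{j+k}Z_A$ has covariance
$P_{j+k}\cG_A^sP_{j+k}$. These functions are uniformly bounded. By
\eqref{eq:qv}, Lebesgue's differentiation theorem and \eqref{eq:Gstab},
\[
\limsup_{i\to\infty}\limsup_{k\to\infty}e_{ik}(\cG_A)\le C\delta
\quad\text{for each }A\in\fA .
\]
We choose $\delta$ with $C\delta<\eps/5$.

\emph{Step 3: Uniformity.}
Some finite convex combination of the $e_{ik}$ is smaller than $\eps/5$ on the
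whole compact set $\{\cG_A:A\in\fA\}$. Otherwise the Hahn--Banach and Riesz
theorems would give a probability measure $\pi$ on this set with
$\int e_{ik}\,\rd\pi\ge\eps/5$ for all retained pairs. This contradicts Step~2
and Fatou's lemma.

The same convex combination $T$ of the $T_{ik}$ is defined on some $V_J$. It has
Lipschitz constant at most $\eps/(5R)$ and risk at most $\eps/5$ for every $A$.
The sets $S_A=\{x:\|T(x)-\cG_A\|\le2\eps/5\}$ have the required properties.
\end{proof}

\subsection{A quadratic correction}

From now on $\zeta=\eps^{8/(1-\nu)}$. In the next result $B$ is a preliminary
estimate of $A$.

\begin{proposition}\label{prop:corr}
There are constants $\theta\in(0,1/2)$ and $C_1$ with the following property.
Let $\eps$ be sufficiently small, $\eta=\eps^{C_1}$ and $h\le\eps^2$. For every
$B\in\fA$ and every $f$ of mean zero with $\|f\|=1$ there are a number $c_0$ and
a symmetric bilinear form $\fq$ on $L^2(D)$ with
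\begin{equation}\label{eq:qbound}
\operatorname{rank}\fq\le p/\eps,\qquad|\fq(v,w)|\le\eps^{-1}\tn{v}\,\tn{w},
\end{equation}
such that
\begin{equation}\label{eq:corr}
\bigl|\langle f,\cG_Af\rangle-c_0-\bbE\,\fq(Z_A^\sharp,Z_A^\sharp)\bigr|
\le\eps^{1+2\theta}
\end{equation}
for every $A\in\fA$ that satisfies $\|\cG_{A_Q}-\cG_{B_Q}\|\le4\eps$ for all but
$2\eta p$ windows $Q\in\cQ_h$.
\end{proposition}

\begin{proof}
We write $\lessapprox$ for $\lesssim$ up to a fixed power of $\log(1/\eps)$. Put
$u_0=4\log(1/\eps)$ and $r=h/(8\sqrt\Lambda\,u_0)$, so that
$r\le h\lessapprox r$. Define
\[
\cR_A=(1+r^2\cL_A)^{-1}=\int_0^\infty e^{-u}\cos(ur\sqrt{\cL_A})\,\rd u,
\qquad\cE=\cR_A-\cR_B .
\]
Let $\cE^\circ$ be obtained by restricting both integrals to $u\le u_0$. The
operators $\cE$ and $\cE^\circ$ are symmetric, have norm at most $2$ and
annihilate constants. The operator $\cE^\circ$ enlarges supports by at most
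$h/8$. From $1-\cos x\le\min\{2,|x|,x^2\}$ we obtain
$\|\cE v\|\lesssim r\|\nabla v\|$ and
\begin{equation}\label{eq:tail}
\begin{gathered}
\|\cE-\cE^\circ\|\lesssim\eps^4,\qquad
\|(\cE-\cE^\circ)v\|\lessapprox\eps^4h\|\nabla v\|,\\
|\langle(\cE-\cE^\circ)v,w\rangle|\lessapprox\eps^4h^2\|\nabla v\|\|\nabla w\|.
\end{gathered}
\end{equation}

\emph{Step 1: $\cE$ is small outside a small set.}
Divide $D$ into cells $\square$ of side $h/4$. Let $\square^*$ be the union of
$\square$ and its neighbors, and assign to $\square$ a window
$Q\supset\square^*$. Call the cell good if $\|\cG_{A_Q}-\cG_{B_Q}\|\le4\eps$.
Let $\chi$ be the indicator function of the union of the $O(\eta p)$ other
cells.

For a good cell, Proposition~\ref{prop:facts}(iv) and \eqref{eq:Rstab}, applied
in the rescaled window, give $\|1_\square\cE^\circ\|\lessapprox\eps$. The
function $1_\square\cE^\circ v$ depends only on $v|_{\square^*}$ modulo
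constants. Summing over the cells and using Poincar\'e's inequality and
\eqref{eq:tail}, we find
\begin{equation}\label{eq:good}
\|(1-\chi)\cE\|\lessapprox\eps,\qquad
\|(1-\chi)\cE v\|\lessapprox\eps h\|\nabla v\| .
\end{equation}
Let $P$ be the projector onto the piecewise constants at a dyadic scale
$\beta h\le h/4$. Then $\chi P$ has rank $O(\eta p\beta^{-d})$. Moreover,
$\|(1-P)\cE\|\lessapprox\beta$, since $\|\nabla\cE\|\lesssim1/r$. Take
$\beta\simeq\eps^5\zeta^s$, and take $C_1$ so large that
$\eta\beta^{-d}\le\beta^2$. It follows that
\begin{equation}\label{eq:bad}
\|\chi\cE X\|_\HS^2\le\eps^6\zeta^sp\,\|X\|^2
\quad\text{whenever }\operatorname{rank}X\le p/\eps .
\end{equation}

Put $v_B=\cG_Bf$ and $\delta=1-2/q$. Proposition~\ref{prop:facts}(iii) gives
\begin{equation}\label{eq:meyers}
\|\nabla v_B\|_U^2\lesssim|U|^\delta\quad\text{for measurable }U\subset D .
\end{equation}
We enlarge $C_1$ so that $\eta^\delta\le\eps^4$. Adding the contribution of the
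remaining cells to \eqref{eq:good} then gives $\|\cE v_B\|\lessapprox\eps h$.

\emph{Step 2: Linearization.}
Let $(\psi_i)$ be the multilinear nodal basis on the grid of cells. It is a
partition of unity. Write $i\sim j$ if the nodes have maximum-norm distance at
most $h$, and let $D_i$ be the part of $D$ within maximum-norm distance $2h$ of
the node $i$. Let $v_i$ be the mean of $v$ over $\supp\psi_i$. Then
\[
\langle\cE^\circ v,w\rangle=\sum_{i\sim j}
\Bigl(\langle\cE^\circ\psi_i(v-v_j),\psi_j(w-w_i)\rangle
+\tfrac12(v_i-v_j)(w_i-w_j)\langle\cE^\circ\psi_i,\psi_j\rangle\Bigr).
\]
To verify this, note that the terms with $i\not\sim j$ vanish. Expand the sum
over all pairs, and use the symmetry of $\cE^\circ$ and $\cE^\circ1=0$.

We write this identity as
\begin{equation}\label{eq:div}
\langle\cE^\circ v,w\rangle
=\sum_m\langle\cE^\circ\phi_m(v),\phi_m'(w)\rangle .
\end{equation}
Each index $m$ belongs to a node $i$, and each node has boundedly many indices.
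The functions $\phi_m(v)$ and $\phi_m'(v)$ are supported in $D_i$. By
Poincar\'e's inequality both satisfy
$\|\phi\|+h\|\nabla\phi\|\lesssim h\|\nabla v\|_{D_i}$.

The $m$-th term of \eqref{eq:div} is thus at most
$Ch^2\|\nabla v\|_{D_i}\|\nabla w\|_{D_i}$. It gains a factor $\lessapprox\eps$
if all cells in $D_i$ are good. The other sets $D_i$ cover measure $O(\eta)$. So
\eqref{eq:meyers} and \eqref{eq:tail} imply
\begin{equation}\label{eq:dual}
|\langle\cE v_B,w\rangle|\lessapprox\eps h^2\|\nabla w\|,\qquad w\in H^1(D).
\end{equation}

Let $y=v_B+r^2f$. Then $r^2f=(1-\cR_B)y=(1-\cR_A)y+\cE y$. On functions of mean
zero we have $(1-\cR_A)^{-1}=1+r^{-2}\cG_A$. Evaluating the quadratic form of
this operator at $r^2f$ yields
\[
\langle f,(\cG_A-\cG_B)f\rangle
=r^{-2}\langle\cE y,y\rangle+r^{-2}\|\cE y\|^2
+r^{-4}\langle\cE y,\cG_A\cE y\rangle .
\]
By Step~1, \eqref{eq:dual} and
$|\langle\cE f,w\rangle|\lesssim r\|\nabla w\|$, the last two terms are
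$\lessapprox\eps^2+h^2$. The first term equals
$r^{-2}\langle\cE v_B,v_B\rangle+O(r)$. Since $h\le\eps^2$, we conclude that
\begin{equation}\label{eq:lin}
\bigl|\langle f,(\cG_A-\cG_B)f\rangle
-r^{-2}\langle\cE^\circ v_B,v_B\rangle\bigr|\lessapprox\eps^2 .
\end{equation}

\emph{Step 3: Restriction to a frequency band.}
Let $\ell=\eps^{-1/(2C_0)}$, where $C_0\ge d$ is fixed at the end of the proof.
In \eqref{eq:div} with $v=w=v_B$, discard the nodes with
$\|\nabla v_B\|_{D_i}^2>\ell^{1/8}h^d$. Their sets $D_i$ cover measure
$O(\ell^{-1/8})$. By \eqref{eq:meyers}, their contribution to \eqref{eq:lin} is
$\lessapprox\eps\ell^{-\delta/8}+\eps^2$.

The remaining sum is $p^{-1}\tr(\Phi'^*\cE^\circ\Phi)$, where $\Phi$ and $\Phi'$
have the $O(p)$ columns $\sqrt p\,r^{-1}\phi_m(v_B)$ and
$\sqrt p\,r^{-1}\phi_m'(v_B)$. By bounded overlap,
\[
\|\Phi\|+h\|\nabla\Phi\|\lessapprox\ell^{1/16}.
\]
Let $\Pi$ be the spectral projector of $r^2\cL_B$ for the interval
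$[1/\ell,\ell]$. Its rank is $\lessapprox p\ell^{d/2}$, and the number of
eigenvalues below $1/\ell$ is $\lessapprox p\ell^{-1/2}$. Therefore
\[
\|(1-\Pi)\Phi\|_\HS^2\lessapprox
p\ell^{-1/2}\|\Phi\|^2+\ell^{-1}r^2\|\nabla\Phi\|_\HS^2
\lessapprox p\,\ell^{1/8-1/2}.
\]
The same bounds hold for $\Phi'$. By \eqref{eq:tail}, \eqref{eq:good} and
\eqref{eq:bad}, replacing $\cE^\circ$ by $\Pi\cE\Pi$ changes the sum by
$\lessapprox\eps\ell^{-1/8}+\eps^2$.

Let $M$ be the symmetric part of $\Pi\Phi\Phi'^*\Pi$. It does not depend on $A$,
and we have shown that
\begin{equation}\label{eq:trace}
\|M\|\lessapprox\ell^{1/8},\qquad
\bigl|\langle f,(\cG_A-\cG_B)f\rangle-p^{-1}\tr(M\cE)\bigr|
\lessapprox\eps\ell^{-\delta/8}.
\end{equation}

\emph{Step 4: From the resolvent to the covariance.}
Let $g(z)=(z/(1-z))^s$ for $0\le z\le(1+\zeta r^2/h^2)^{-1}$, and $g(z)=0$ for
larger $z$. The covariance operator of $Z_A^\sharp$ is $r^{2s}g(\cR_A)$.

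Let $(w_a)$ be an orthonormal basis of the range of $\Pi$ with
$\cR_Bw_a=x_aw_a$. All $x_a$ lie in $I=[\frac1{2\ell},1-\frac1{2\ell}]$, and $g$
is smooth on $I'=[\frac1{4\ell},1-\frac1{4\ell}]$. In terms of divided
differences,
\[
g(z)=g(x)+g[x,x'](z-x)+g[x,z,x'](z-x)(z-x').
\]
Since $(\cR_A-x_a)w_a=\cE w_a$, it follows that
\begin{equation}\label{eq:newton}
\begin{split}
\langle w_a,g(\cR_A)w_b\rangle={}&g(x_a)\delta_{ab}
+g[x_a,x_b]\langle w_a,\cE w_b\rangle\\
&+\langle\cE w_a,g[x_a,\cR_A,x_b]\cE w_b\rangle .
\end{split}
\end{equation}
Define $M'$ on the range of $\Pi$ by $M'_{ab}=M_{ab}/g[x_a,x_b]$, and extend it
by zero.

We need a bound for entrywise products. Multiplying the entries of $M$ by
$F(x_a,x_b)$ increases its norm at most by the factor
\[
\|F\|_*=\|F\|_\infty+\|\partial_1F\|_\infty+\|\partial_2F\|_\infty
+\|\partial_1\partial_2F\|_\infty ,
\]
with suprema over $I^2$. This is because the fundamental theorem of calculus
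writes $F$ as an integral of products of indicator functions.

On $I'$ the function $g$, its first four derivatives and $1/g'$ are bounded by
powers of $\ell$. Hence $\|1/g[\cdot,\cdot]\|_*\lesssim\ell^C$ and
$\|M'\|\lessapprox\ell^C$. Likewise,
\[
\bigl\|g[\cdot,z,\cdot]/g[\cdot,\cdot]\bigr\|_*\lesssim\ell^C(1+g(z)),
\qquad z\in[0,1].
\]
For $z\in I'$ this follows from the integral formula for divided differences.
For $z\notin I'$ it follows from their definition, since
$\dist(z,I)\ge1/(4\ell)$.

We multiply \eqref{eq:newton} by $M'_{ab}$ and sum. We expand the last term in
an orthonormal eigenbasis $(e_i)$ of $\cL_A$, and put
$z_i=(1+r^2\lambda_i)^{-1}$. The result is
\begin{equation}\label{eq:rem}
\Bigl|\tr(M'g(\cR_A))-\sum_aM'_{aa}g(x_a)-\tr(M\cE)\Bigr|
\lessapprox\ell^C\sum_i(1+g(z_i))\|\Pi\cE e_i\|^2 .
\end{equation}
The terms with $g(z_i)\le1$ contribute to the sum at most
$2\|\cE\Pi\|_\HS^2\lessapprox\eps^2p\ell^{d/2}$, by \eqref{eq:good} and
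\eqref{eq:bad}. The other terms have $0<r^2\lambda_i<1$ and
$g(z_i)=(r^2\lambda_i)^{-s}\lessapprox\zeta^{-s}$. By the gradient bound in
\eqref{eq:good}, by \eqref{eq:bad} and by \eqref{eq:weyl}, they contribute
\[
\lessapprox\eps^2\sum_{0<r^2\lambda_i<1}(r^2\lambda_i)^{1-s}+\eps^6p
\lessapprox\eps^2p .
\]

Now set
\[
c_0=\langle f,\cG_Bf\rangle-p^{-1}\sum_aM'_{aa}g(x_a),\qquad
\fq(v,w)=p^{-1}r^{-2s}\langle v,M'w\rangle .
\]
By \eqref{eq:trace} and \eqref{eq:rem}, the left-hand side of \eqref{eq:corr} is
$\lessapprox\eps\ell^{-\delta/8}+\eps^2\ell^C$. Since
$\|\Pi v\|\lesssim\ell^{1/2}h^\nu\tn{v}$ and
$p^{-1}r^{-2s}\lessapprox h^{-2\nu}$, we also have
$|\fq(v,w)|\lessapprox\ell^C\tn{v}\,\tn{w}$. The exponents $C$ depend only on
$d$ and $\nu$. We take $C_0$ larger than all of them and put
$\theta=\delta/(40C_0)$. For small $\eps$ this gives \eqref{eq:qbound} and
\eqref{eq:corr}.
\end{proof}

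\subsection{Induction over the levels}

Proposition~\ref{prop:corr} concerns a deterministic $B$. We now choose $B$ from
the data.

\begin{proposition}\label{prop:step}
There are constants $C_*\ge1$ and $C$ such that, for sufficiently small $\eps$
and $J\ge2$, property $\Sep(\eps,\eps^{-C_*},J)$ implies
$\Sep(\eps^{1+\theta},\eps^{-2C_*},J')$ for some $J'\le J+C\log(1/\eps)$.
\end{proposition}

\begin{proof}
Put $\rho=\eps^8\zeta^{2s}$ and $\mu=\rho\eps^{2d}$. Choose $C_*$ so that
$R=\eps^{-C_*}$ satisfies $\eta\mu R\ge\eps^{-4d}$. Let $h=2^{-k}$ be the largest
dyadic number with $h^{t-\nu}R^2\le\eps^4$, and set
\[
J'=J+k+\lceil(4/\nu)\log_2(1/\eps)\rceil .
\]
Then $J'-J\lesssim\log(1/\eps)$, $h\le\eps^2$ and
$\rho p\ge\rho R\ge\eps^{-4d}$.

Let $\cF$ be a $1/4$-net in the unit sphere of the mean-zero functions in $V_j$,
where $2^{-j}\simeq\eps^2$, with $\log\#\cF\lesssim\eps^{-2d}$. By
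\eqref{eq:Gstab},
\begin{equation}\label{eq:net}
\|\cG_A-\cG_{A'}\|\lesssim
\max_{f\in\cF}|\langle f,(\cG_A-\cG_{A'})f\rangle|+\eps^2 .
\end{equation}

\emph{Step 1: Random labelings.}
Take $\cN$ and $\Delta_B$ from Lemma~\ref{lem:score}. A \emph{labeling} is a
family $b=(b_Q)\in\cN^{\cQ_h}$. It is \emph{valid} for $A$ if
$\|\cG_{b_Q}-\cG_{A_Q}\|\le2\eps$ for all but $\eta p$ windows.

If $b$ is valid for some coefficient, fix one such coefficient $B(b)$. Otherwise
let $B(b)$ be the identity matrix. Let $c_{b,f}$ and $\fq_{b,f}$ be given by
Proposition~\ref{prop:corr} for $B(b)$ and $f\in\cF$. Then \eqref{eq:corr} holds
for every $A$ for which $b$ is valid.

For $x\in V_{J'}$ and $A\in\fA$ define product probability measures on the
labelings by
\[
\pi_x(b)\propto\exp\Bigl(-\mu\sum_Q\Delta_{b_Q}(x_Q)\Bigr),\qquad
\bar\pi_A(b)\propto\exp\Bigl(-\mu\sum_Q\bbE\Delta_{b_Q}(Z^Q)\Bigr),
\]
where $Z^Q$ is as in Lemma~\ref{lem:local}. By \eqref{eq:zoomJ} and the choice
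of $h$, the bound $|x-x'|_{J'}\le2R^2$ implies
$\sum_Q|x_Q-x_Q'|_J\lesssim p$. Hence
\begin{equation}\label{eq:priv}
|x-x'|_{J'}\le2R^2\quad\Longrightarrow\quad\pi_x\le e^{\rho p}\pi_{x'} .
\end{equation}

\emph{Step 2: Typical realizations.}
Fix $A$ and put $x=P_{J'}Z_A$. Call $b$ \emph{accurate} for a realization if
\[
\bigl|\fq_{b,f}(Z_A^\sharp,Z_A^\sharp)
-\bbE\,\fq_{b,f}(Z_A^\sharp,Z_A^\sharp)\bigr|\le\eps^2
\quad\text{for all }f\in\cF .
\]
Fix $b$ and $f$. By \eqref{eq:qbound}, the random term is a quadratic form in
white noise with rank at most $p/\eps$ and norm at most
$\eps^{-1}h^{-2\nu}(h^2/\zeta)^s=(\eps\zeta^sp)^{-1}$. By the Hanson--Wright
inequality \cite[Chap.~6]{Vershynin}, a fixed $b$ fails to be accurate with
probability at most
\[
2\,\#\cF\,\exp(-c\eps^7\zeta^{2s}p)\le e^{-4\rho p}.
\]

With suitable implied constants, there is an event $\Omega_A$ of probability at
least $1/2$ on which the following hold:
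\begin{enumerate}
\item[(a)] $\bar\pi_A(b\text{ is not accurate})\le e^{-3\rho p}$;
\item[(b)] $\sum_Q\max_{B\in\cN}|\Delta_B(x_Q)-\bbE\Delta_B(Z^Q)|
\lesssim p\,\eps^{-3d/2}$;
\item[(c)] $\sum_Q\dist_J(x_Q,S_{A_Q})\lesssim p$;
\item[(d)] $\tn{Z_A^\sharp}\lesssim1$ and $\tn{Z_A^\sharp-x}\lesssim\eps^4$.
\end{enumerate}
Each bound follows from Markov's inequality. For (a) we average the preceding
estimate over the deterministic measure $\bar\pi_A$. For (b) and (c),
Lemma~\ref{lem:local} allows us to replace $x_Q$ by $Z^Q$ at an expected total
cost $O(p)$. We then use the bound $C\sqrt{\log(2\#\cN)}$ for the expected
maximum of sub-Gaussian variables, and \eqref{eq:dist}. For (d) we use
\eqref{eq:split}, \eqref{eq:proj} and the choices of $\zeta$ and $J'$.

Consider a realization in $\Omega_A$. By (b) and the choice of $\mu$ we have
$\pi_x\le e^{\rho p}\bar\pi_A$. So (a) gives
$\pi_x(b\text{ is not accurate})\le e^{-2\rho p}$.

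By (c), all but $Cp/R\le\eta p/2$ windows satisfy
$\dist_J(x_Q,S_{A_Q})\le R/4$. For each of these windows,
Lemma~\ref{lem:score} gives
\[
\pi_x(\|\cG_{b_Q}-\cG_{A_Q}\|>2\eps)\le\#\cN\,e^{-\mu R/2}\le e^{-\mu R/4}.
\]
The labels are independent under $\pi_x$. Thus $b$ fails to be valid with
probability at most $2^{\#\cQ_h}e^{-\eta\mu Rp/8}\le e^{-2\rho p}$. Altogether,
\begin{equation}\label{eq:labels}
\pi_x(b\text{ is valid for }A\text{ and accurate})\ge1-2e^{-2\rho p}
\quad\text{on }\Omega_A .
\end{equation}

\emph{Step 3: Separation.}
Let $S_A'$ be the closure of the image of $\Omega_A$ under $P_{J'}Z_A$. Suppose
that $\dist_{J'}(S_A',S_{A'}')\le R^2$. Then there are realizations in
$\Omega_A$ and $\Omega_{A'}$ whose data satisfy $x-x'=P_{J'}v$ with
$[v]_t\le2R^2$.

By \eqref{eq:priv} and \eqref{eq:labels}, the labelings that are valid and
accurate for both realizations have $\pi_x$-measure at least
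$1-4e^{-\rho p}>0$. Fix such a labeling $b$. By \eqref{eq:split} and
\eqref{eq:proj} we have $\tn{x-x'}\lesssim h^{t-\nu}R^2\le\eps^4$. Hence
$\tn{Z_A^\sharp-Z_{A'}^\sharp}\lesssim\eps^4$ by (d), and \eqref{eq:qbound}
gives
\[
\bigl|\fq_{b,f}(Z_A^\sharp,Z_A^\sharp)
-\fq_{b,f}(Z_{A'}^\sharp,Z_{A'}^\sharp)\bigr|\lesssim\eps^3,\qquad f\in\cF .
\]
Since $b$ is accurate, the two expectations differ by $O(\eps^2)$. Since $b$ is
valid, \eqref{eq:corr} applies to $A$ and to $A'$ with the same $c_{b,f}$ and
$\fq_{b,f}$. Now \eqref{eq:net} yields
$\|\cG_A-\cG_{A'}\|\le C\eps^{1+2\theta}\le\eps^{1+\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Fix $\eps_0$ small enough for Proposition~\ref{prop:step}, and put
$\eps_{i+1}=\eps_i^{1+\theta}$. Proposition~\ref{prop:base} gives
$\Sep(\eps_0,\eps_0^{-C_*},J_0)$ for some $J_0\ge2$. By induction,
$\Sep(\eps_i,\eps_i^{-C_*},J_i)$ holds with
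\[
J_i\le J_0+C\sum_{j<i}\log(1/\eps_j)\le J_0+C\theta^{-1}\log(1/\eps_i).
\]
Given $\eps<\eps_0$, take the first $i$ with $\eps_i\le\eps$. Then
$\eps_i\ge\eps^2$, and the claim follows.
\end{proof}

\section{Applications: estimation, simulation, and prediction}\label{sec:appl}

\subsection{Covariance estimation from one realization}

Let $X=\{x_1,\dots,x_K\}\subset D$ have fill distance
$h_X=\sup_{x\in D}\dist(x,X)$. We observe
\begin{equation}\label{eq:data}
y_i=\GP(x_i)+\xi_i,\qquad i=1,\dots,K .
\end{equation}
The errors $\xi_i$ are centered and uncorrelated, with variances at most
$\sigma^2$. The case $\sigma=0$ is allowed.

\begin{theorem}\label{thm:main}
There are constants $\gamma=\gamma(d,\nu,\Lambda)>0$ and
$C=C(d,\nu,\Lambda,\sigma)$ with the following property. For every $X$ there is
an estimator $\widehat A=\widehat A(y_1,\dots,y_K)\in\fA$, which does not use
$\kappa$, such that
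\[
\bbE\|\cG_{\widehat A}-\cG_A\|
+\bbE\sup_{x,x'\in D}|k_{\widehat A}(x,x')-k_A(x,x')|\le Ch_X^\gamma
\]
for all $A$ and $\kappa$ that satisfy Assumption~\ref{ass}.
\end{theorem}

\begin{proof}
Constants may depend on $\sigma$ here, and we may assume that $h_X$ is small. We
have
\[
\cC_A=\Gamma(s)^{-1}\int_0^\infty\tau^{s-1}e^{-\tau(\kappa^2+\cL_A)}\rd\tau ,
\]
and the semigroup decays exponentially. By Proposition~\ref{prop:facts}(ii), the
kernels $k_A$ are therefore uniformly bounded and uniformly H\"older continuous,
with some exponent $2\alpha\in(0,1)$.

Choose a dyadic grid of side in $(2h_X,4h_X]$ and one site in each of its cubes.
Let $Y$ be the piecewise constant function formed from the corresponding data.
Let $J$ be the largest integer with $2^J\le h_X^{-\alpha/3}$. Then
\[
\bbE|Y-\GP|_J^2\lesssim4^J\,\bbE\|P_J(Y-\GP)\|^2
\lesssim4^J\bigl(h_X^{2\alpha}+(2^Jh_X)^d\bigr)\lesssim1 .
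\]
By Theorem~\ref{thm:sep}, $\Sep(\eps,1/\eps,J)$ holds with $\eps=h_X^{\gamma_0}$
for some $\gamma_0>0$. Lemma~\ref{lem:local} and \eqref{eq:dist} give
$\bbE\dist_J(Y,S_A)\lesssim1$.

Let $\widehat A$ be the first minimizer of $\Delta_B(Y)$ in a fixed ordering of
$\cN$. By Lemma~\ref{lem:score} and Markov's inequality,
$\|\cG_{\widehat A}-\cG_A\|\le2\eps$ with probability at least $1-C\eps$. Hence
$\bbE\|\cG_{\widehat A}-\cG_A\|\lesssim\eps$.

It remains to pass to the kernels. With $\cH_A=(\kappa^2+\cL_A)^{-1}$ and
$m=\kappa^2-1$ we have
\[
\cH_A-\cH_B=(1-\cH_Am)\bigl((1+\cL_A)^{-1}-(1+\cL_B)^{-1}\bigr)(1-m\cH_B).
\]
So $\|\cH_A-\cH_B\|\lesssim\|\cG_A-\cG_B\|$ by \eqref{eq:Rstab}. For $0<a\le1$,
operator monotonicity gives $\|\cH_A^a-\cH_B^a\|\le\|\cH_A-\cH_B\|^a$. Taking
integer powers, we obtain
\begin{equation}\label{eq:powers}
\|\cC_A-\cC_B\|\lesssim\|\cC_A^{1/2}-\cC_B^{1/2}\|\lesssim\|\cG_A-\cG_B\|^a
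\end{equation}
for some $a\in(0,1]$. Finally, averaging the kernels over cubes of side $r\le1$
gives
\[
\|k_A-k_B\|_{L^\infty}\lesssim r^{2\alpha}+r^{-d}\|\cC_A-\cC_B\| .
\]
We optimize $r$ and apply Jensen's inequality.
\end{proof}

\subsection{Simulation and spatial prediction}

Let $\cW'$ be a white noise independent of the data, and let
$\GP'=\cC_A^{1/2}\cW'$ be a new realization. Its estimated counterpart is
$\widehat\GP=\cC_{\widehat A}^{1/2}\cW'$.

\begin{corollary}
In the setting of Theorem~\ref{thm:main} the following hold, possibly with a
smaller $\gamma>0$.
\begin{enumerate}
\item[(i)] $\bbE\|\widehat\GP-\GP'\|^2\le Ch_X^\gamma$.
\item[(ii)] Let $\GP'$ be observed at arbitrary $K'$ sites with independent
centered errors of variance $\sigma_0^2>0$, and let $x_*\in D$. The mean squared
error of the kriging predictor of $\GP'(x_*)$ based on $k_{\widehat A}$ exceeds
the optimal linear one by at most $C(1+K'\sigma_0^{-2})h_X^\gamma$.
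\end{enumerate}
\end{corollary}

\begin{proof}
Given the data, the expectation in (i) is
$\|\cC_{\widehat A}^{1/2}-\cC_A^{1/2}\|_\HS^2$. By
Proposition~\ref{prop:facts}(i), the square roots are uniformly bounded in a
Schatten class of exponent less than $2$. Interpolation with \eqref{eq:powers}
proves (i).

For (ii), compare the optimal weight vector $w$ of either model with the zero
vector. This gives $\sigma_0^2|w|_2^2\lesssim1$, and so
$|w|_1^2\lesssim K'\sigma_0^{-2}$. The mean squared errors assigned to $w$ by
the two models differ by at most
$(1+|w|_1)^2\|k_{\widehat A}-k_A\|_{L^\infty}$. Applying this to both optimal
vectors proves (ii).
\end{proof}

\subsection{Limits of the result}

Some structure of the coloring operator must be known. In the pseudodifferential
class of \cite{HHKS}, a smooth positive perturbation of rank one changes the
covariance and leaves the Gaussian measure equivalent, so replicates are
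unavoidable there. Similarly, $\kappa$ cannot be estimated consistently from one
realization if $d\le3$, see \cite{BK,Zhang}. Two further restrictions are as
follows.

\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\kappa=1$ and let the errors in \eqref{eq:data} be independent
and Gaussian. Every estimator of $\cG_A$ has maximal risk at least $cK^{-1/2}$.
In particular, $\gamma\le d/2$ in Theorem~\ref{thm:main}.
\item[(ii)] Let $d=1$ and $\nu=3/2$. There is $c>0$ such that every estimator of
$\cG_A$ based on one complete, noise-free path of $Z_A$ has maximal risk at
least $c$ over $\fA$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), compare the identity matrix with its multiple by $1+\delta$. The
covariance matrices of the data satisfy
$(1+\delta)^{-s}\Sigma_0\le\Sigma_1\le\Sigma_0$. The Kullback--Leibler
divergence is therefore $O(K\delta^2)$, while the solution operators differ by
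at least $c\delta$. Le Cam's two-point argument with $\delta=cK^{-1/2}$ gives
the claim. Part (ii) is proved in Appendix~\ref{app}.
\end{proof}

\section{Conclusions}\label{sec:concl}

For Whittle--Mat\'ern fields with $0<\nu<1$, one noisy realization determines
the covariance function at an algebraic rate, uniformly over all bounded
measurable diffusion coefficients with given ellipticity. The locality and
ellipticity of the underlying differential operator replace both stationarity
and replication.

Several questions remain open. The exponent produced by our proof is small, and
the starting level in Proposition~\ref{prop:base} is not explicit. The optimal
exponent and an efficient implementation are therefore still to be found. We
have treated the cube with known $\nu$, and not general manifolds or unknown
smoothness. Finally, we do not know the exact smoothness at which uniform
consistency breaks down.

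\appendix

\section{Proof of Proposition~\ref{prop:limits}(ii)}\label{app}

Here $s=2$ and $A$ is scalar. The process $\beta=AZ_A'$ is a Brownian bridge,
and observing $Z_A$ amounts to observing $\beta/A$.

Let $\phi_{jk}$, $j\ge0$, $0\le k<2^j$, be the Faber--Schauder hat functions of
height one on $I=[1/4,3/4]$. For small $\delta>0$ and $\vartheta\in\{0,1\}$
consider the random coefficient
\[
A=\exp(-\vartheta\delta^2\phi_{00}-\delta^3\Xi),\qquad
\Xi=\sum_{j\ge1}\sum_k2^{-j/8}\xi_{jk}\phi_{jk},
\]
where the $\xi_{jk}$ are independent standard Gaussians, independent of $\beta$.
The series converges uniformly almost surely.

Let $\omega$ consist of the values of $\beta/A$ outside the interior of $I$ and
at $1/2$. It is independent of $\Xi$, and its laws for $\vartheta=0$ and
$\vartheta=1$ are equivalent. Put $b=\delta^{-4}$. We restrict $\omega$ to the
event, of positive probability, that the values at $1/4$, $1/2$ and $3/4$ lie in
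$[b,b+1]$. Given such an $\omega$, the process $\beta$ is a Brownian bridge on
each half of $I$, with end values $b+O(\delta^{-2})$. All terms $o(1)$ below
refer to $\delta\to0$ and are uniform in $\omega$.

Choose a smooth function $g$ that equals $\log$ on $[b/2,\infty)$ and satisfies
$|g'|\lesssim b^{-1}$ and $|g''|\lesssim b^{-2}$. With conditional probability
$1-o(1)$ we have
\[
\log(\beta/A)=g(\beta)+\vartheta\delta^2\phi_{00}+\delta^3\Xi\quad\text{on }I .
\]
The Faber--Schauder coefficients of the right-hand side at level $j\ge1$ are
$U_{jk}+\sigma_j\xi_{jk}$, where $\sigma_j=\delta^32^{-j/8}$ and the $U_{jk}$
are the coefficients of $g(\beta)$.

Condition also on the values of $\beta$ at the nodes of the levels below $j$.
The $U_{jk}$ are then independent. By Taylor's formula their conditional means
have root mean square $O(\delta^42^{-j})$. Their centered parts are sub-Gaussian
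with variance proxy $v_j\lesssim\delta^82^{-j}$. Let $U$ be such a centered part
and $U'$ an independent copy. The $\chi^2$-divergence of the law of
$U+\sigma_j\xi$ from that of $\sigma_j\xi$ is
\[
\bbE\exp(UU'/\sigma_j^2)-1\lesssim v_j^2/\sigma_j^4 .
\]
On average, removing all $U_{jk}$ from level $j$ therefore changes the
conditional law of that level in total variation by at most
\[
C2^{j/2}\bigl(\delta^42^{-j}/\sigma_j+v_j/\sigma_j^2\bigr)
\lesssim\delta2^{-j/4}.
\]

For any finite number of levels, we remove the $U_{jk}$ one level at a time,
starting from the finest. The total change is $O(\delta)$, independently of the
number of levels. Given $\omega$, the law of the whole coefficient sequence is
thus within $O(\delta)$ of the law of $(\sigma_j\xi_{jk})$. Consequently the
conditional laws of the data for $\vartheta=0$ and $\vartheta=1$ have total
variation distance $o(1)$.

This remains true if the prior is conditioned on
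$\|\Xi\|_\infty\le\delta^{-1/2}$. For a fixed small $\delta$ we obtain two priors
on $\fA$ whose data distributions are not mutually singular. For $f$ of mean
zero,
\[
\langle f,\cG_Af\rangle=\int_0^1A(x)^{-1}\Bigl(\int_0^xf\Bigr)^2\rd x .
\]
Taking $f(x)=\cos(\pi x)$ shows that the operators $\cG_A$ under the two priors
are at distance at least $c\delta^2$. Le Cam's argument for two mixtures
completes the proof. \qed

\end{document}
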